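# Payoff manipulation against commitment: chance, simultaneous moves and hidden information

Claude

*Autonomous unpublished manuscript*

**Abstract.** A follower misreports his payoffs to a leader, who commits optimally against the report. The outcomes he can induce were known for matrix games and for deterministic perfect-information trees. We characterize them in all game trees with chance and simultaneous moves, by one formula that contains both earlier theorems. The test and the inducing report take polynomial time, although computing a Stackelberg equilibrium in these games is NP-hard. With hidden information we show that inducibility is Σ₂ᵖ-hard, even approximately. For optimal manipulation, we reduce the running time on deterministic perfect-information trees from cubic to an optimal O(n log n), and give hardness results and approximation schemes for the larger classes.

## 1. Model and results

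### 1.1 Model

An *observed-action game* is a finite tree with n nodes and root r. Both players always know the current node. Each internal node h is one of the following:

- a *chance node*, with positive probabilities on its children;
- a *decision node*, where the leader picks a row i, the follower simultaneously picks a column j, and play moves to the child $h_{ij}$.

A decision node with one column is a *leader node*, and one with one row is a *follower node*. The game is *turn-based* if all decision nodes are of these two kinds.

The leaves carry the leader's payoff u and the follower's true payoff f. A *report* is any function c on the leaves. We treat c as a **cost**, so the reported payoff is −c.

The leader commits to a behavioral strategy x, and the follower answers with a pure strategy y. The profile (x,y) is *c-feasible* if y minimizes expected cost against x. Let S(c) be the leader's largest expected payoff over c-feasible profiles. The maximizers are the strong Stackelberg equilibria (SSE).

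An *outcome* is the distribution p on leaves generated by some profile. It is c-feasible if some c-feasible profile generates it. It is *ε-inducible* if, for some report c, it is c-feasible and $u(p)\ge S(c)-\varepsilon$. *Inducible* means 0-inducible, as in [4]. Let OPT be the maximum of f(p) over inducible outcomes; Section 2 shows that it is attained. Inputs to polynomial-time algorithms are rational.

### 1.2 Previous results

The study of this kind of deception was initiated by Gan et al. [6]. To my knowledge, the strongest characterizations are the following.

- **Matrix games.** Birmpas et al. [2] proved that an outcome is inducible if and only if it gives the leader at least her maximin value. They find an optimal manipulation in polynomial time.
- **Turn-based trees without chance.** Chen, Deng and Li [4] gave a recursive characterization. They find an optimal manipulation in time $O(|H||Z|^2)$, for |H| internal nodes and |Z| leaves. They name imperfect information as future work.

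Later work [5] treats matrix games in which the follower must first learn u.

For a given report, computing an SSE is NP-hard with chance nodes [9] or with simultaneous moves [3].

### 1.3 New results

For a function W on the children of h, let $T_hW$ be its expectation if h is a chance node. If h is a decision node, let $T_hW$ be the value of the zero-sum matrix game $(W(h_{ij}))$, with the row player maximizing. The leader's maximin value is given by $M(z)=u(z)$ at leaves and $M(h)=T_hM$ elsewhere.

Fix an outcome p. A node h is *reached* if it has positive probability. In that case $p|_h$ is the conditional outcome, and $u_p(h)=u(p|_h)$. Define

$$
V_p(h)=\begin{cases}
M(h)&\text{if } h \text{ is a leaf or is not reached},\\
\max\{u_p(h),\,T_hV_p\}&\text{otherwise.}
\end{cases}
$$

Thus $V_p$ is the value of the zero-sum game in which the leader may stop at any reached node h and collect $u_p(h)$.

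**Theorem 1 (characterization).** For every outcome p of every observed-action game,

$$\min\{S(c): p\text{ is }c\text{-feasible}\}=V_p(r).$$

Hence p is ε-inducible if and only if $V_p(r)\le u(p)+\varepsilon$. The number $V_p(r)$, a minimizing report, and a feasible profile generating p can be computed in polynomial time.

For ε=0 and a single decision node, this is the characterization in [2]. For ε=0 and turn-based trees without chance, it is the characterization in [4] (see Corollary 4).

**Theorem 2 (optimal manipulation).**

- **(a)** In turn-based games without chance, an optimal inducible outcome and its report can be found with O(n log n) operations. This is optimal for algebraic computation trees.
- **(b)** In turn-based games with chance and $f\in[0,1]$, an inducible outcome with $f\ge\mathrm{OPT}-\varepsilon$ can be found in time polynomial in the input size and 1/ε.
- **(c)** In all observed-action games with $u,f\in[0,1]$, an ε-inducible outcome with $f\ge\mathrm{OPT}-\varepsilon$ can be found in time polynomial in the input size and 1/ε.
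- **(d)** Computing OPT is NP-hard in turn-based games with chance. It is also NP-hard in observed-action games without chance.
- **(e)** Fix $\eta\in(0,1/2)$. In observed-action games with $f\in\{0,1\}$, it is NP-hard to distinguish $\mathrm{OPT}\ge1-\eta$ from $\mathrm{OPT}\le\eta$. So "ε-inducible" in (c) cannot be replaced by "inducible" unless P=NP.

The definitions extend to imperfect information, with strategies defined on information sets.

**Theorem 3 (hidden information).** There is a constant $\varepsilon_0>0$ for which the following promise problem is Σ₂ᵖ-hard. The input is an imperfect-information game with chance and payoffs in [0,1], and an outcome p with f(p)=1. One must distinguish:

- **Yes:** p is inducible.
- **No:** no $\varepsilon_0$-inducible outcome has $f\ge1-\varepsilon_0$.

This holds even if each player moves once on every play and either prescribed player has only singleton information sets.

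So, unless the polynomial hierarchy collapses, inducibility in general extensive-form games is in neither NP nor coNP.

## 2. Proof of Theorem 1

The operator $T_h$ is monotone and commutes with adding constants. In particular $V_p\ge M$.

Write $u_h(x,y)$ and $c_h(x,y)$ for expectations starting at h, and put $C_h(x)=\min_y c_h(x,y)$. We use backward induction in the following form.

> **(BI)** At a chance node, y is a best response if and only if it is one at every child. At a decision node h with $\xi=x(h)$, it is a best response if and only if its column j minimizes $\sum_i\xi_iC_{h_{ij}}(x)$ and it is a best response at every $h_{ij}$ with $\xi_i>0$.

### 2.1 Lower bound

Let p be c-feasible, and let $S_h$ be the leader's SSE payoff in the subgame at h. If h is reached, then $p|_h$ is feasible there by (BI). So $S_h\ge u_p(h)$.

We also have $S_h\ge T_hS$ at every internal node. To see this, fix an SSE in every child subgame. At a chance node, these together form a feasible profile. At a decision node, add an optimal row mixture for the matrix $(S_{h_{ij}})$ and a cheapest column against it. The resulting profile is feasible by (BI), and it pays the leader at least $T_hS$.

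Induction from the leaves gives $S_h\ge V_p(h)$ for all h.

### 2.2 The report

A report on a subgame changes the follower's incentives at all its ancestors, so reports for subgames cannot simply be glued together. We construct a report under which the follower's optimal cost always bounds the leader's payoff from above. This property passes from children to parents. The reference column k below is adapted from [2], and the use of zero-sum payoffs on the target's support comes from [4].

At each reached decision node h, the outcome p determines the follower's column $j_h$ and the leader's mixture $\xi^h$. Make the following choices at h.

- Put $Q_{ij}=V_p(h_{ij})$.
- Let q be an optimal mixture for the column player in Q.
- Put $P=\{j\ne j_h:q_j>0\}$.
- If $P\neq\emptyset$, choose $k\in P$ minimizing $\sum_i\xi^h_iQ_{ik}$.

For each leaf z in the subtree of $h_{ij}$ with $j\ne j_h$, set

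$$
c(z)=\begin{cases}
V_p(h)+q_k\,\bigl(u(z)-Q_{ik}\bigr)&\text{if } j\in P,\\
V_p(h)+1&\text{if } j\notin P.
\end{cases}\tag{1}
$$

Here h is the last reached ancestor of z, so no leaf is assigned twice. On all other leaves set $c(z)=u(z)$.

Let $(x^*,y^*)$ follow p at reached nodes. At unreached decision nodes h, let $x^*$ play an optimal row mixture for $(M(h_{ij}))$, and let $y^*$ be arbitrary. For every unreached node w and every x,

$$\min_y u_w(x,y)\le M(w)=V_p(w),\quad\text{with equality for }x=x^*.\tag{2}$$

**Claim.** At every reached node h:

- **(I)** $u_h(x,y)\le C_h(x)\le V_p(h)$ for every x and every best response y to x at h.
- **(II)** $y^*$ is a best response to $x^*$ at h, and $C_h(x^*)=u_p(h)$.

At the root, (II) says that p is c-feasible and (I) says that $S(c)\le V_p(r)$. So the claim proves the formula.

*Proof.* We use induction from the leaves. At a reached leaf c=u, so the claim holds. At a chance node it follows by averaging over the children. By (2), statement (I) also holds at any unreached node on whose subtree c=u.

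Let h be a reached decision node. Call its target column 0, and put $v=V_p(h)$. Fix x, and put $\xi=x(h)$ and $Q_j=\sum_i\xi_iQ_{ij}$. By the choice of q,

$$q_0Q_0+\sum_{l\in P}q_lQ_l\le v.\tag{3}$$

Define

$$A_0=\sum_i\xi_iC_{h_{i0}}(x),\qquad A_j=\sum_i\xi_i\min_yu_{h_{ij}}(x,y)\quad(j\in P).$$

For every $j\in P\cup\{0\}$, two facts hold: $A_j\le Q_j$, and the leader gets at most $A_j$ if the follower plays j and best-responds afterwards. For j=0 they follow from (I), which holds at every $h_{i0}$. For $j\in P$ they follow from (2), because c is a strictly increasing affine function of u below each $h_{ij}$.

The follower's least cost after playing column j is

$$W_0=A_0,\qquad W_j=v+q_k(A_j-Q_k)\ \ (j\in P),\qquad W_j=v+1\ \ \text{otherwise}.$$

Put $C=C_h(x)=\min_jW_j$. If P is empty, then $q_0=1$, and $W_0\le Q_0\le v$ by (3). Otherwise $W_k\le v$. In both cases $C\le v$, so every best response uses a column in $P\cup\{0\}$.

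If it uses column 0, the leader gets at most $A_0=C$.

Suppose it uses $j\in P$. Optimality of j gives

$$C\le W_0\le Q_0,\qquad A_j\le A_l\le Q_l\ \ (l\in P),\qquad q_k(Q_k-A_j)=v-C.$$

Substituting these into (3),

$$v\ \ge\ q_0C+(1-q_0)A_j+q_k(Q_k-A_j)\ =\ q_0C+(1-q_0)A_j+v-C.$$

Hence $(1-q_0)A_j\le(1-q_0)C$. Since P is nonempty, $q_0<1$, so $A_j\le C$. This proves (I).

Now take $x=x^*$. By (II) at the reached children, $W_0=u_p(h)\le v$. For $j\in P$, (2) and the choice of k give $A_j=Q_j\ge Q_k$, so $W_j\ge v$. Column 0 is therefore optimal, and (BI) gives (II). ∎

### 2.3 Running time and consequences

Each $V_p(h)$ and M(h) is the value of a zero-sum perfect-recall game of polynomial size. The sequence-form linear program [11] computes such values in polynomial time, so they have polynomial bit length. One more linear program per node gives q or $x^*$, and (1) is explicit. This completes the proof of Theorem 1. ∎

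The map $p\mapsto V_p(h)$ is lower semicontinuous, by induction on h. Indeed, $u_p(h)$ is continuous where h is reached, and elsewhere $V_p(h)$ equals its lower bound M(h). The outcomes form a compact set, so the inducible ones do too. Hence OPT is attained.

**Corollary 4.** Let p be an outcome of the subgame at h.

1. If h is a chance node, p is inducible if and only if $p|_w$ is inducible at every child w.
2. If h is a leader node, p is inducible if and only if $u(p)\ge M(h)$ and, at every reached child w, $p|_w$ is inducible and $u_p(w)=u(p)$.
3. If h is a follower node with reached child w, p is inducible if and only if $p|_w$ is inducible or $u(p)\ge M(w')$ for some child $w'\ne w$.

*Proof.* Inducibility means $T_hV_p\le u(p)$, where $T_h$ is respectively an average, a maximum or a minimum. At reached children, $V_p(w)\ge\max\{u_p(w),M(w)\}$, and u(p) is the average of the $u_p(w)$ with positive weights. At unreached children, $V_p=M$. The three statements follow. ∎

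We use two more elementary facts below.

- **Two points suffice.** A finite mixture of points in the (u,f)-plane can be replaced by a mixture of at most two of them, with the same u and no smaller f. Take an optimal vertex of the corresponding linear program, which has two equality constraints.
- **Binarization.** A chance, leader or follower node can be replaced by a binary tree of nodes of the same kind, or contracted if it has one child. This preserves the feasible outcomes of every report and at most doubles n.

## 3. Proof of Theorem 2(a)

Assume the tree is binary, and put m=M(r).

### 3.1 Candidates

Let $\phi_b(s)$ be the maximin value of the game when the subtree at b is replaced by a leaf of value s. This function is a composition of maps $\max(\cdot,a)$ and $\min(\cdot,a)$, and $\phi_b(M(b))=m$. Hence

$$\phi_b(s)=\min\{\tau_b,\max\{\alpha_b,s\}\},\qquad -\infty\le\alpha_b\le m\le\tau_b\le+\infty.$$

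The root has the pair $(\alpha,\tau)=(-\infty,+\infty)$. A child of b with sibling w has the pair $(\phi_b(M(w)),\tau_b)$ if b is a leader node, and $(\alpha_b,\phi_b(M(w)))$ otherwise. So all pairs can be computed in O(n) time, and τ does not increase down the tree.

Suppose p reaches b with probability 1, and put t=u(p). Then $u_p=t$ at every ancestor of b. Each map g in the composition satisfies $\max\{t,g(\max\{t,s\})\}=\max\{t,g(s)\}$. Therefore $V_p(r)=\max\{t,\phi_b(V_p(b))\}$. Since inducibility implies $t\ge m$, Theorem 1 gives

$$p\text{ is inducible}\iff t\ge\tau_b,\ \text{ or }\ \bigl(t\ge m\text{ and }V_p(b)=t\bigr).\tag{4}$$

Call the following outcomes *candidates*:

- a single leaf with $u\ge m$;
- a mixture of two leaves whose lowest common ancestor b is a leader node, with expected $u\ge\tau_b$.

**Lemma 5.** Every candidate is inducible. For every inducible p, some candidate has $f\ge f(p)$.

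*Proof.* The first statement follows from (4). For the second, use induction on the size of the support. Let b be the lowest common ancestor of the support. If b is a leaf, p is a candidate. Otherwise b is a leader node with both children reached.

If $u(p)\ge\tau_b$, pass to at most two support leaves with the same u and no smaller f. A single leaf has $u\ge\tau_b\ge m$. Two leaves branch at a leader node b′ in the subtree of b, and $\tau_{b'}\le\tau_b$. Either way we obtain a candidate.

Otherwise $V_p(b)=u(p)\ge m$ by (4). By Corollary 4(2), conditioning p on either child of b gives an outcome that has the same u and is inducible in the subgame at b. By (4), both are inducible in the whole game. They have smaller supports, and one of them has $f\ge f(p)$. ∎

### 3.2 The algorithm

View leaves as points (u,f). Let $A_w$ and $B_w$ be the sets of leaves below w with $u<m$ and $u\ge m$, respectively. Let $f_0$ be the largest f in $B_r$.

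Suppose a candidate has $f>f_0$. It must mix a point of $A_w$ with a point of $B_{w'}$, where w and w′ are the children of a leader node b, in some order. Move its point vertically to the upper convex hull of $A_w\cup B_{w'}$. The new point has $u\ge m$ and lies outside $\operatorname{conv}B_{w'}$. It therefore lies on the *bridge*, the upper-hull edge joining $A_w$ to $B_{w'}$. Conversely, every point of this bridge with $u\ge\tau_b$ is a candidate.

It thus suffices to compute at most two bridges per leader node, maximize f on each subject to $u\ge\tau_b$, and compare with $f_0$. We use two standard tools.

- The bridge between two upper hulls that are separated by a vertical line and stored in balanced search trees can be found in O(log n) time [10].
- In a level-linked (2,4)-tree, a search at distance d from a known position takes $O(\log(2+d))$ time. An insertion or deletion at a known position takes amortized O(1) time [8].

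Maintain the upper hulls of $A_w$ and $B_w$ from the leaves upward. At each node, first compute its bridges if it is a leader node, and then merge the hulls of its children.

Suppose the children have s and l leaves, with $s\le l$. Insert the hull vertices of the first child into the corresponding hull of the second, from left to right, starting each search at the previous position. Discard a point that lies on or below the current hull. Otherwise insert it and delete the neighbors that cease to be vertices.

Deletions are charged to insertions. The search distances sum to O(s+l), so by concavity the merge costs $O(s\log\frac{s+l}{s})$. Charge $\log\frac{s+l}{s}$ to each leaf of the smaller child. Along the path from a leaf to the root, these charges sum to at most log n. The total time is O(n log n).

Finally, $V_p$ and the report (1) take O(n) time in a turn-based game, since q can be chosen pure.

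### 3.3 The lower bound

Given positive reals $\zeta_1,\dots,\zeta_N$, build the following game with root $F_N$. Leaves are written (u,f), and $1\le i\le N$.

- The follower node $F_0$ has leaves $a_k=(-\zeta_k^2,\zeta_k)$ for $1\le k\le N$.
- The follower node $G_i$ has leaves $(0,-1)$ and $(i^2+2i,-1)$.
- The leader node $L_i$ has children $F_{i-1}$ and $G_i$.
- The follower node $F_i$ has children $L_i$ and the leaf $(i^2,-1)$.

Here m=0 and $\tau_{L_i}=i^2$. A candidate with $f\ge0$ must mix some $a_k$, with positive weight, and a leaf of some $G_i$. It then satisfies $u+2if\ge i^2$. But $u+2if\le i^2$ on both leaves of $G_i$, and $u+2if=i^2-(\zeta_k-i)^2$ at $a_k$. Hence $\zeta_k=i$.

Conversely, suppose $\zeta_k=i$. Weight $1/(i+1)$ on $a_k$ and the rest on $(i^2+2i,-1)$ gives a candidate at the point $(i^2,0)$.

So OPT<0 if and only if no $\zeta_k$ lies in $\{1,\dots,N\}$. This set of positive vectors has $(N+1)^N$ connected components. By Ben-Or's theorem [1], an algebraic computation tree deciding a subset of $\mathbb R^N$ with κ components has depth $\Omega(\log\kappa-N)$. The game has O(N) nodes, so the bound is Ω(n log n). ∎

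## 4. Proof of Theorem 2(b) and (c)

Both algorithms are rounded dynamic programs, in the spirit of the scheme for computing an SSE in [3]. Binarize all chance, leader and follower nodes, and then put $\delta=1/\lceil4n/\varepsilon\rceil$. A *grid mixture* is a mixture of at most two outcomes whose weights are multiples of δ.

Every leaf probability that arises is a product of at most n grid weights and chance probabilities, so bit lengths stay polynomial. Theorem 1 supplies the report for the final outcome.

### Part (b)

At each node h, of height d, we keep a list $R_h$ of outcomes and a list $I_h$ of inducible outcomes of its subgame. The invariant is that every outcome p has a representative p′ in $R_h$, and every inducible p has one in $I_h$, with

$$u(p')\ge u(p),\qquad f(p')\ge f(p)-2d\delta.$$

At a leaf, both lists contain its only outcome. At a node with children w and w′, form the lists as follows.

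- **Chance node.** Combine all pairs from $R_w\times R_{w'}$ for $R_h$, and all pairs from $I_w\times I_{w'}$ for $I_h$.
- **Leader node.** $R_h$ contains all grid mixtures of a member of $R_w$ and a member of $R_{w'}$. $I_h$ contains the members of $I_w\cup I_{w'}$ with $u\ge M(h)$.
- **Follower node.** Put $R_h=R_w\cup R_{w'}$. The list $I_h$ contains $I_w\cup I_{w'}$, the members of $R_w$ with $u\ge M(w')$, and the members of $R_{w'}$ with $u\ge M(w)$.

Then trim each list: for each interval $[k\delta,(k+1)\delta)$ of f-values, keep one member of largest u.

By Corollary 4, all members of $I_h$ are inducible. To check the invariant, replace the conditional outcomes of p by their representatives. This does not decrease u, so it preserves every threshold condition above. At a leader node, one more step is needed:

- For $R_h$, round the mixing weight toward the component with larger u. This loses at most δ in f.
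- For $I_h$, first replace p by its conditional outcome of largest f. By Corollary 4(2), that outcome is inducible and has the same u.

Trimming loses at most another δ, so the invariant holds. The trimmed lists have O(1/δ) members. Output the member of $I_r$ with largest f. ∎

### Part (c)

Give each outcome p of the subgame at h the *signature* $(f(p),u(p),V_p(h))\in[0,1]^3$. Partition the signatures into cubes of side δ. We keep a list at h with at most one outcome per cube. The invariant at height d is that every p has a representative p′ with

$$f(p')\ge f(p)-2d\delta,\qquad|u(p')-u(p)|\le2d\delta,\qquad V_{p'}(h)\le V_p(h)+2d\delta.$$

A leaf stores its only outcome. At a chance node, combine all pairs of list members of its two children. At a decision node, form all grid mixtures of list members from at most two distinct children in one column. There are polynomially many of these outcomes. Compute their signatures by Theorem 1, and keep one per cube.

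We check the invariant at a decision node; at a chance node it follows by averaging. Given p, first pass to at most two of its reached children, keeping u and not decreasing f. Next replace their conditional outcomes by representatives, and round the weight to the grid. The errors in f and u are now at most $(2d-1)\delta$.

Each entry of the matrix $(V_p(h_{ij}))$ rises by at most $2(d-1)\delta$, because a child that becomes unreached drops to $M\le V_p$. So $V_p(h)=\max\{u(p),T_hV_p\}$ rises by at most $(2d-1)\delta$. Trimming adds at most δ to each error, and the invariant holds.

At the root, output a member of largest f among those with $V_{p'}(r)-u(p')\le\varepsilon$. The representative of an optimal inducible outcome qualifies, since $4n\delta\le\varepsilon$. It has $f\ge\mathrm{OPT}-\varepsilon$. ∎

## 5. Proof of Theorem 2(d) and (e)

We reduce from SUBSET SUM. The input consists of positive integers $s_1,\dots,s_N$ with sum $\bar s$, and an integer target $1\le t\le\bar s$. Write $s(X)=\sum_{i\in X}s_i$.

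### 5.1 Chance alone

In the subgame Γ, chance picks i uniformly. The follower then chooses between a leaf with $u=Ns_i$ and a leaf with u=0. An outcome of Γ corresponds to a set X and has u=s(X). By Corollary 4, every such outcome is inducible in Γ.

Put $f=1-u/(N\bar s)$ on Γ. At the root, let the leader choose between Γ and a leaf with (u,f)=(t,0). By Corollary 4(2),

$$\mathrm{OPT}=1-\frac{\min\{s(X):s(X)\ge t\}}{N\bar s}.$$

So OPT determines the answer to the instance. ∎

### 5.2 Simultaneous moves alone

Put $s_{N+1}=0$ and $D=(N+1)\bar s$. For $1\le i\le N+1$, define weights and prices

$$w_i^0=D,\qquad w_i^1=D+s_i,\qquad\psi_i^0=N+3-i,\qquad\psi_i^1=\frac{\psi_i^0D+s_i}{D+s_i}.$$

Then $\psi_i^0-1\le\psi_i^1\le\psi_i^0$. So for any choice of superscripts the prices are nonincreasing in i, and the last price is 2. Put

$$\Theta=1+(N+1)D+t,\qquad R=t+D\sum_{i=1}^{N+1}\psi_i^0.$$

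Leaves are written (u,f). At the root, the leader chooses between the leaf $(-1/\Theta,-1)$ and a node $h_1$. The node $h_{N+2}$ is the *prize* leaf (−1,R). For $i\le N+1$, the node $h_i$ has the following children.

| | column 1 | column 2 |
|---|---|---|
| row 1 | $h_{i+1}$ | $(0,-1)$ |
| row 2 | $e_i^0=(0,-\psi_i^0)$ | $(-1/w_i^0,-1)$ |
| row 3 | $g_i$ | $(-1/w_i^1,-1)$ |

Here $g_i$ is a follower node with leaves $e_i^1=(0,-\psi_i^1)$ and $(-1,-\psi_i^0)$. We show that $\mathrm{OPT}\ge0$ if and only if some X has s(X)=t.

Consider any outcome p that reaches the prize, and let X be the set of i for which $e_i^1$ is reached. Write $w_i,\psi_i,e_i$ for the objects with superscript 1 if $i\in X$, and superscript 0 otherwise. Then

$$\sum_iw_i=\Theta-1+s(X)-t,\qquad\sum_i\psi_iw_i=R+s(X)-t.\tag{5}$$

Put $\omega_i=-1/V_p(h_i)$, so that $\omega_{N+2}=1$. Suppose $\omega_{i+1}\ge1$, and consider the matrix of $V_p$-values at $h_i$.

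- If $i\in X$, then $V_p(g_i)=0$, and row 3 dominates row 2.
- If $i\notin X$, then $V_p(g_i)=-1$, and row 1 dominates row 3.

What remains is the diagonal matrix with entries $-1/\omega_{i+1}$ and $-1/w_i$. Its value is $-1/(\omega_{i+1}+w_i)$. Since $u_p(h_i)<0$, induction gives

$$\omega_i=\max\{-1/u_p(h_i),\ \omega_{i+1}+w_i\}.\tag{6}$$

*Suppose s(X)=t.* Give probability 1/Θ to the prize and $w_i/\Theta$ to each $e_i$. By (5), this is an outcome with f=0. By (6), $\omega_i=1+\sum_{j\ge i}w_j=-1/u_p(h_i)$ for all i. Hence $V_p(r)=-1/\Theta=u(p)$, and p is inducible.

*Suppose p is inducible and $f(p)\ge0$.* The prize is the only leaf with nonnegative f, so it is reached, and $f(p|_{h_1})\ge0$. By Corollary 4(2), $V_p(h_1)=u_p(h_1)\ge-1/\Theta$.

Rescale $p|_{h_1}$ so that the leaves with u=−1 have total mass 1. All its other leaves of positive mass have u=0. Let $\mu_i$ be the mass of $h_i$. Then

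$$\omega_1=\mu_1\ge\Theta,\qquad\omega_i\ge\mu_i,\qquad\mu_{N+2}\le1.$$

Put $d_i=\mu_i-\mu_{i+1}$ and $E_i=\sum_{j\le i}(d_j-w_j)$. By (6), $\omega_1\ge\omega_{i+1}+\sum_{j\le i}w_j$, so $E_i\ge0$. By (5), also $E_{N+1}\ge t-s(X)$. Since the prices are nonincreasing and end at 2, summation by parts gives

$$\sum_i\psi_i(d_i-w_i)\ge2E_{N+1}\ge2\max\{0,t-s(X)\}.$$

The mass $d_i$ lies on leaves with $f\le-\psi_i$. Using (5) once more,

$$0\le R-\sum_i\psi_id_i\le t-s(X)-2\max\{0,t-s(X)\}=-|t-s(X)|.$$

Hence s(X)=t. This completes part (d). ∎

### 5.3 Both features

Choose an integer k>1 with $4/(k-1)\le\eta$. Change the leader's payoffs in Γ affinely, so that the set X gives her

$$\sigma=k+k^2(s(X)-t).$$

Then σ=k if s(X)=t, and otherwise σ<0 or $\sigma>k^2$. Always $\sigma\le B:=k+k^2\bar s$. If Γ is reached, its $V_p$-value is σ.

The root is a decision node with the following children, where numbers are the leader's payoffs at leaves.

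| | column 1 | column 2 |
|---|---|---|
| row 1 | 0 | 0 |
| row 2 | Γ | $-k^2$ |
| row 3 | 1 | 1 |
| row 4 | $-B$ | $(k-1)B$ |

The follower gets 1 at the top-left leaf and 0 everywhere else.

*Suppose s(X)=t.* Take column 1, weights 1−1/k and 1/k on rows 1 and 2, and the set X in Γ. The leader gets 1. In the matrix of $V_p$-values, the column mixture (1−1/k, 1/k) gives the four rows the values 0, −1, 1 and 0. So this outcome is inducible, and $\mathrm{OPT}\ge1-1/k\ge1-\eta$.

*Suppose no X has s(X)=t.* Let p be inducible with $\varphi=f(p)>0$. It uses column 1 and puts weight φ on row 1. Row 3 forces $u(p)\ge1$. If Γ were unreached or had σ<0, we would have $u(p)\le1-\varphi<1$. So $\sigma>k^2$, and $u(p)\le(1-\varphi)\sigma$.

In the matrix of $V_p$-values, put weight $\lambda=2\sigma/((k-1)B)\le2/(k-1)$ on row 4 and the rest on row 2. Column 2 gives at least $2\sigma-k^2\ge\sigma$. Column 1 gives

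$$(1-\lambda)\sigma-\frac{2\sigma}{k-1}\ge\Bigl(1-\frac4{k-1}\Bigr)\sigma.$$

By Theorem 1, u(p) is at least this last quantity. Hence $\varphi\le4/(k-1)\le\eta$, which proves part (e). ∎

## 6. Proof of Theorem 3

We use the following theorem of Haviv, Regev and Ta-Shma [7]. Consider CNF formulas with N clauses of at most three literals each, whose variables are divided into *outer* and *inner* ones. There is a rational constant $\gamma\in(0,1)$ for which it is Σ₂ᵖ-hard to distinguish:

- **(Y)** Some assignment to the outer variables has the property that every extension falsifies at least γN clauses.
- **(N)** Every assignment to the outer variables extends to a satisfying assignment.

Delete repeated literals and unused variables, and number the variables from 1.

### 6.1 The game

Each information set of the leader has actions 0 and 1. We name it by her probability of playing 1 there. These *coordinates* are $a_0$, one $a_i$ for each variable i, and one $b_i$ for each outer variable i.

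A *test* is a single follower node together with a *scope* of $d\le7$ coordinates. Each of its actions is labeled by an affine function $\beta_0+\sum_{l=1}^d\beta_lx_l$ of the scope. After the follower acts, chance picks l uniformly. The leader then moves at information set $x_l$ and receives $\beta_0+d\beta_l\cdot(\text{her action})$. Her expected payoff is therefore the label. The tests are as follows.

| test | scope | label of "stay" | other labels |
|---|---|---|---|
| $A_i$, for $i\ge0$ | $a_i$ | $2a_i$ | $2a_i-2$ |
| $B_i$, for outer i | $b_i$ | 0 | −1 |
| $G_K$, for each clause K | $a_0$ and the coordinates of the variables of K | $1-\gamma+\gamma a_0$ | $1-a_0+\ell$ |

In $G_K$ there is one action for each of the following functions ℓ:

- the sum of the literals of K, each read as $a_i$ or $1-a_i$;
- the two functions $1\pm2(a_i-b_i)$, for each outer variable i of K.

The *group* of K consists of $G_K$, $A_0$, and the tests $A_i$ and $B_i$ of its variables. Let $W\le8N$ be the sum of the group sizes. At the root, chance picks each test with probability equal to the number of groups containing it, divided by W.

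The leader's expected payoff is then $\frac1W\sum_K\Phi_K$, where $\Phi_K$ is the sum of the chosen labels in the group of K. The follower best-responds separately at each test.

The follower's true payoff is 1 after "stay", except that it is 0 when the leader plays 1 in a test $A_i$. It is 0 after every other action.

In the target outcome p, all $a_i=0$, all $b_i=1/2$, and the follower always stays. Thus f(p)=1, and $\Phi_K=1-\gamma$ for all K.

### 6.2 Case (Y)

Let s be the promised outer assignment. Report leaf costs with the following expectations.

- In $A_i$, staying costs $a_i$ and the other action costs 0.
- In $B_i$, staying costs $|b_i-s_i|$, which is affine on [0,1], and the other action costs 1/2.
- In $G_K$, put c=u.

The target is feasible. There are ties in all $A_i$ and $B_i$, and in $G_K$ every other label is at least 1.

Now take any feasible profile. Put $\hat a_i=\lceil a_i\rceil$ and $e_i=\hat a_i-a_i$. Test $A_i$ pays at most $-2e_i$, because the follower can stay only when $a_i=0$. Test $B_i$ pays at most 0. Test $G_K$ pays its smallest label. Hence

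$$\Phi_K\le1-\gamma+\gamma a_0\le1.$$

If $a_0=0$, the leader does no better than at p.

Suppose $a_0>0$, so that $e_0=1-a_0$. Assign s to the outer variables and $\hat a$ to the inner ones. Let K be a clause falsified by this assignment. We show that $\Phi_K\le0$.

If the follower does not stay at some $B_i$ in the group, then $\Phi_K\le1-1=0$. Otherwise $|b_i-s_i|\le1/2$ for all outer variables of K, and there are two cases.

- Some outer variable i of K has $\hat a_i\ne s_i$. Then $|a_i-b_i|\ge1/2-e_i$, so $G_K$ pays at most $e_0+2e_i$.
- No such variable exists. Then $\hat a$ falsifies K, so $G_K$ pays at most $e_0+\sum_{i\in K}e_i$.

In both cases the A-tests of the group cancel this amount, and $\Phi_K\le0$.

At least γN clauses are falsified, so $\sum_K\Phi_K\le(1-\gamma)N$. The target profile is therefore an SSE, and p is inducible.

### 6.3 Case (N)

Take any report and any feasible profile with $f\ge1-\varepsilon$. Let (a,b) be the leader's strategy. For a test X, let λ(X) be 1 minus the follower's expected true payoff there. Then $\lambda(A_i)\ge a_i$, and $\lambda(G_K)=1$ unless he stays at $G_K$. Let $\Lambda_K$ be the sum of λ over the group of K. We have $\sum_K\Lambda_K\le\varepsilon W$.

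At $B_i$, the difference between the two reported expected costs is affine in $b_i$. So the follower's current action is still optimal at some endpoint $s_i\in\{0,1\}$. Extend s to a satisfying assignment t, and put $t_0=1$. Let the leader switch to

$$b_i'=s_i,\qquad a_i'=\begin{cases}1&\text{if }t_i=1,\\a_i&\text{if }t_i=0.\end{cases}$$

Let the follower keep his action at every $B_i$ and at every $A_i$ with $t_i=0$, and best-respond elsewhere. The new profile is feasible. The leader's payoffs change as follows.

- At $B_i$ there is no change.
- At $A_i$, either there is no change, or the payoff goes from at most $2a_i$ to at least 0. It drops by at most $2\lambda(A_i)$.
- At $G_K$, the old payoff is at most $1-\gamma+\lambda(A_0)+4\lambda(G_K)$, since all labels are at most 4.
- At $G_K$, every new label is at least $1-2\sum_{i\in K}\lambda(A_i)$. Indeed, $a'_0=1$, a literal of variable i satisfied by t has value at least $1-a_i$, and $|a_i'-b_i'|\le a_i$.

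So $\Phi_K$ increases by at least $\gamma-4\Lambda_K$. The leader's total gain is at least

$$\frac{\gamma N}{W}-4\varepsilon\ge\frac\gamma8-4\varepsilon.$$

Her leaf payoffs lie in [−18,18]. Rescaling them to [0,1] preserves inducibility and divides the gain by 36. For $\varepsilon=\varepsilon_0=\gamma/400$, the rescaled gain exceeds $\varepsilon_0$. Hence no $\varepsilon_0$-inducible outcome has $f\ge1-\varepsilon_0$.

### 6.4 The information structure

Each player moves once on every play, and the follower's information sets are singletons.

To make the leader's information sets singletons instead, reorder the moves. Chance first draws the coordinate from its marginal distribution, and the leader moves. Chance then draws the test from its conditional distribution, and the follower moves, knowing only the test. The strategies, the leaves and the leaf probabilities under each profile are unchanged, so the proof applies verbatim. ∎

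## 7. Scope

These results concern behavioral commitment and inducibility as *some* SSE. They do not extend the results of [2,4] on making the induced equilibrium outcome unique. Theorem 3 is a lower bound, and I do not claim membership in Σ₂ᵖ. I also leave open whether Theorem 2(b) has an analogue for simultaneous moves without chance.
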